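\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\nolinenumbers
\hideLIPIcs

\title{A Short Proof of Near-Linear Time for Streett Objectives in Graphs and MDPs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Near-Linear Time for Streett Objectives}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Combinatorial algorithms}
\keywords{Streett objectives, end-components, decremental strongly connected components}

\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
A Streett objective asks that every type of request that is made infinitely often is also granted infinitely often. Chatterjee, Dvo\v{r}\'ak, Henzinger and Svozil showed that, in graphs and Markov decision processes (MDPs) with $n$ vertices and $m$ edges, the winning set of a Streett objective of size $b$ can be computed in expected time $\widetilde O(m+b)$. Their proof is a chain of reductions that ends in the algorithm of Bernstein, Probst and Wulff-Nilsen for strongly connected components under edge deletions. We give a short, self-contained proof of the bound $O(m\log^4 n+b\log n)$ for both models. The decremental algorithm is replaced by a single loop, which either cuts off a ball or draws a new random root, and an intersection argument shows that each cluster needs at most three roots in expectation. MDPs then require only two calls to the algorithm for graphs. The only result we use without proof is a textbook fact about end-components.
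\end{abstract}

\section{Introduction}

This paper gives a simpler proof that strong fairness can be verified in near-linear expected time in graphs and Markov decision processes (MDPs). We recall the problem, describe the existing proof, and then explain what we change.

\para{Models and specification.}
A graph models a system whose transitions are chosen nondeterministically. In an MDP some vertices choose their successor at random instead. A strong fairness, or Streett, objective is a list of pairs, each consisting of a set of requests and a set of grants. An infinite path meets the objective if, for every pair, it sees finitely many requests or infinitely many grants.

\para{Satisfaction.}
A vertex of a graph is winning if some path from it meets the objective. A vertex of an MDP is winning if the nondeterministic choices can be made so that the objective is met with probability~1. The task is to find all winning vertices. We write $n$ and $m$ for the numbers of vertices and edges, and $b$ for the total size of the pairs.

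\subparagraph*{Previous results.}
The bound $\widetilde O(\min(n^2,m\sqrt m)+b)$ was obtained for graphs in~\cite{HT96,CHL17} and for MDPs in~\cite{CDHL16}. Chatterjee, Dvo\v{r}\'ak, Henzinger and Svozil~\cite{CDHS19} improved it to expected time $\widetilde O(m+b)$. They start from the algorithm of Bernstein, Probst and Wulff-Nilsen~\cite{BPW19}, which maintains strongly connected components (SCCs) under edge deletions in expected total time $O(m\log^4 n)$. They add operations to it, derive static and decremental algorithms for maximal end-components (MECs), and run a Streett algorithm on top of these.

Most of the difficulty of that proof lies in~\cite{BPW19}. That algorithm combines Even--Shiloach trees~\cite{ES81}, random roots~\cite{RZ08} and sparse separators~\cite{CHILP16} in a hierarchy whose components all have small diameter. Pieces that are cut off go through a separate recursive decomposition, and the trees are pruned after each cut. The analysis has to cope with the fact that the cuts depend on the random roots. We know of no simpler route to a near-linear bound. The expander-based SCC algorithm of~\cite{BGS20}, simplified in~\cite{HKPW23}, is slower by a polynomial factor. The deterministic algorithm of~\cite{BCK24} takes time $m^{1+o(1)}$ and relies on an interior point method.

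\subparagraph*{Our contributions.}
We prove that the winning set can be computed in expected time $O(m\log^4 n+b\log n)$ in graphs (Theorem~\ref{thm:graph}) and in MDPs (Theorem~\ref{thm:mdp}). The output is always correct. This is the main result of~\cite{CDHS19}, with the logarithmic factors that their analysis gives for graphs.

\begin{itemize}
\item Our main contribution is a short, complete proof for decremental SCCs. Each cluster measures distances in the vertex set it was created with, whatever is cut off later, and its root may even lie in a part that was cut off. These distances do not depend on the roots, so a third of the cluster consists of roots that would never have to be replaced (Lemma~\ref{lem:roots}). One loop handles both initialization and updates.
\item The resulting structure moves each vertex to a new set only $O(\log n)$ times. Hence the naive Streett algorithm, which repeatedly discards requests that cannot be granted, is fast enough as it stands.
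\item For MDPs we write each random edge as a Streett pair and call the graph algorithm twice. The time bounds of~\cite{CDHS19} for MEC decomposition, almost-sure reachability and decremental MEC decomposition also follow. We do not address the space bounds stated there for the MEC algorithms.
\end{itemize}

\begin{table}[ht]
\caption{Comparison of the two proofs.}
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|p{0.2\textwidth}|p{0.38\textwidth}|p{0.31\textwidth}|}
\hline
Step & In \cite{BPW19} and \cite{CDHS19} & Here\\ \hline
After a cut & prune the trees, decompose the piece by a separate procedure & keep the trees, make the piece a cluster\\
Random roots & the graph seen by a tree depends on its root & it does not; at most three roots in expectation\\
Streett on graphs & queue of sets, smaller halves, sorted lists of SCCs & naive algorithm with counters\\
Streett on MDPs & random attractors, decremental MECs, vertex splitting & two calls to the graph algorithm\\ \hline
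\end{tabular}
\end{table}

\para{Sources of the ideas.}
From~\cite{BPW19} we keep the plan of halving a feedback set $O(\log n)$ times, and the use of Even--Shiloach trees with lengths $0$ and $1$ on a contracted graph. Ball growing is classical~\cite{Awe85} and was applied to decremental SCCs in~\cite{CHILP16}. Measuring a cluster in a graph that ignores the algorithm's own cuts follows the weak-diameter approach of~\cite{BGW20}. Cutting off small balls while using that large balls intersect is the principle of the static decomposition in~\cite{BNW22}. Our counters are those of~\cite{HT96}, and the view of random choice as fairness is old (see, e.g.,~\cite{Var85}). What we add is the combination in Algorithm~\ref{alg:halve}, its analysis, and the shorter path from there to the theorem.

\section{Preliminaries}

An \emph{MDP} $P$ consists of a directed graph $G=(V,E)$, a partition of $V$ into \emph{player-1 vertices} $V_1$ and \emph{random vertices} $V_R$, and for each $v\in V_R$ a probability distribution whose support is the set of successors of $v$. A graph is an MDP with $V_R=\emptyset$. As usual, every vertex of the input has a successor, so we may assume $2\le n\le m\le n^2$. A \emph{play} is an infinite path. A \emph{strategy} chooses the next vertex whenever the path so far ends in $V_1$. At a random vertex the next vertex is drawn from its distribution.

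An \emph{objective} is a measurable set of plays. Its \emph{winning set} consists of the vertices from which some strategy produces a play in the objective almost surely, that is, with probability~1. The objective $\mathit{Reach}(T)$ contains the plays that visit $T\subseteq V$. A \emph{Streett objective} is given by pairs $(L_1,U_1),\dots,(L_k,U_k)$ of vertex sets. A set $X\subseteq V$ is \emph{good} if, for all $j$,
\[
X\cap L_j\neq\emptyset \quad\Longrightarrow\quad X\cap U_j\neq\emptyset .
\]
A play belongs to the Streett objective if the set of vertices it visits infinitely often is good. We put $b=\sum_j(|L_j|+|U_j|)$ and assume that no $L_j$ is empty, so $k\le b$.

A \emph{component} is a set $X$ such that the induced subgraph $G[X]$ is strongly connected and has an edge. It need not be maximal. The \emph{SCCs} are the classes of mutual reachability. An \emph{end-component} is a component that contains all successors of its random vertices, and a \emph{MEC} is an inclusion-maximal end-component. The following standard fact is the only result that we import.

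\begin{lemma}[{\cite{dA97}, \cite[Section~10.6.3]{BK08}}]\label{lem:ec}
In every MDP the following hold.
\begin{enumerate}
\item For every strategy and start vertex, the vertices visited infinitely often almost surely form an end-component.
\item For every end-component $X$ there is a strategy under which, from any vertex of $X$, the set of vertices visited infinitely often is almost surely $X$.
\end{enumerate}
\end{lemma}

\section{Decremental SCCs}\label{sec:scc}

In this section $G$ undergoes a sequence of \emph{updates}, each deleting a non-empty set of edges. The sequence is fixed in advance and revealed one update at a time. \emph{Time $t$} refers to the graph after $t$ updates. For $X\subseteq V$ let $\vol(X)$ be the sum of the in- and out-degrees of its vertices in the initial graph, so $|X|\le\vol(X)$ and $\vol(V)=2m$. We fix
\[
h=1+\lfloor\log_{3/2}n\rfloor,\qquad \eps=\frac1{4h},\qquad \rho=4h\lceil\log_2 m\rceil=O(\log^2 n).
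\]
Since $(1+\eps)^{4h}\ge2$, we have $(1+\eps)^\rho\ge m$.

\para{Certificates.}
A \emph{certificate} $(\Pa,F)$ consists of a partition $\Pa$ of $V$ into \emph{blocks} and a set $F$ of \emph{marked} edges such that
\begin{description}
\item[(C1)] every block is contained in an SCC of $G$, and
\item[(C2)] the blocks can be ordered so that every unmarked edge of $G$ between two different blocks points forward.
\end{description}
An algorithm \emph{maintains a certificate with $f$ marks} if it has a certificate for every time, and if it obeys the following rules. It changes $(\Pa,F)$ only by marking an edge or by \emph{moving} a subset of a block into a new block, and it reports these changes. Every vertex is moved at most $h$ times. At most $f$ edges are ever marked, counting those that are later deleted. Blocks are stored as doubly linked lists, and each vertex points to its block.

Singleton blocks with all edges marked form a certificate with $m$ marks that never has to change. In a certificate without marks no cycle meets two blocks, so the blocks are the SCCs. It therefore suffices to halve the number of marks. Suppose that $(\Pa,F)$ is maintained for us with $f$ marks, in a way that is fixed in advance. We will maintain a certificate $(\Pa',F')$ with $f/2$ marks. Until Theorem~\ref{thm:scc}, the words \emph{block} and \emph{marked} refer to $(\Pa,F)$.

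\subsection{Distances and Balls}

Give marked edges length $1$ and all other edges length $0$. For a union of blocks $C$, let $G[C]/\Pa$ be obtained from $G[C]$ by contracting each block and dropping loops. For $u,v\in C$ let $d_C(u,v)$ be the distance in this graph from the block of $u$ to the block of $v$. We use three immediate properties.
\begin{itemize}
\item If $d_C(u,v)$ is finite, then $u$ reaches $v$ in $G$, by (C1).
\item As time passes, $C$ remains a union of blocks and $d_C$ never decreases. Indeed, edges are only deleted or marked, and blocks are only split.
\item If $R\subseteq C$ is a union of blocks, then $d_C(u,v)\le d_R(u,v)$ for all $u,v\in R$.
\end{itemize}
The next two lemmas are the Even--Shiloach tree and ball growing, in the forms we need. Both also apply with all edges reversed.

\begin{lemma}\label{lem:es}
Let $C$ be a union of blocks at some time, and let $r\in C$. From then on we can maintain the set $\{v\in C\mid d_C(r,v)>3\rho\}$ in total time $O(\rho\vol(C))$.
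\end{lemma}
\begin{proof}
Each block $X\subseteq C$ has a label $\ell(X)$, initially $0$. Moved vertices keep their label. An edge of $G[C]/\Pa$ from $Y$ to $X$ \emph{supports} $X$ if $\ell(Y)$ plus its length is at most $\ell(X)$. At the start, and after all changes to $G$ and $(\Pa,F)$ caused by an update, we apply the following rule as long as possible: if $r\notin X$, $\ell(X)\le3\rho$ and no edge supports $X$, increase $\ell(X)$ by one.

No label ever exceeds the distance of its block from $r$. This is because distances never decrease, and a block $X\not\ni r$ whose label equals its distance is supported by the last edge of a shortest path. Now suppose that the rule no longer applies and that $\ell(X)\le3\rho$. Follow supporting edges backwards from $X$. Labels do not increase along this walk, and they drop across marked edges. A repeated block would thus give a cycle of unmarked edges, contrary to (C2). So the walk arrives at the block of $r$, and its length is at most $\ell(X)$. Hence the required set is the union of the blocks with label $3\rho+1$.

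We store which edges are supporting, their number for each block, and a list of the blocks to which the rule applies. An edge is re-examined, in constant time, when it is deleted or marked, when an endpoint moves, and when the label of an endpoint increases. This happens $O(h+\rho)=O(\rho)$ times per edge.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $R$ be a union of blocks with a constant-time membership test, and let $v\in R$. In time $O(\vol(B))$ we can find a union of blocks $B$ with $v\in B\subseteq\{u\in R\mid d_R(v,u)\le\rho\}$ such that the set $\partial B$ of edges from $B$ to $R\setminus B$ satisfies
\[
|\partial B|\le\eps\cdot|\{e\in F\mid e\text{ has an endpoint in }B\}|.
\]
\end{lemma}
\begin{proof}
Let $B_j=\{u\in R\mid d_R(v,u)\le j\}$, and let $a_j$ be the number of marked edges of $G[R]$ with tail in $B_j$. In particular $a_{-1}=0$. Take $B=B_j$ for the first $j\ge0$ with $a_j\le(1+\eps)a_{j-1}$. Then $j\le\rho$, since otherwise $a_0\ge1$ and $a_\rho>(1+\eps)^\rho\ge m$. Every edge of $\partial B$ is marked and has its tail in $B_j\setminus B_{j-1}$. Thus $|\partial B|\le a_j-a_{j-1}\le\eps a_{j-1}$.

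The sets $B_0,\dots,B_j$ are computed by a search from $v$ that always enters whole blocks, follows unmarked edges at once, and postpones marked edges to the next layer. It inspects only edges incident to $B$.
\end{proof}

We call $B$ the \emph{out-ball} of $v$ in $R$. Reversing the edges gives the \emph{in-ball}, for which $\partial B$ is the set of edges from $R\setminus B$ to $B$.

\subsection{Halving the Number of Marks}

\para{Data structure.}
We keep a growing family of \emph{clusters}. A cluster $C$ is a union of blocks, and this vertex set never changes. It has a \emph{core} $R_C\subseteq C$, which starts as $C$ and shrinks. The non-empty cores form the partition $\Pa'$. The cluster also has a \emph{root} $r_C$, drawn uniformly from all of $C$. A vertex $v\in C$ is \emph{far} if
\[
d_C(r_C,v)>3\rho\qquad\text{or}\qquad d_C(v,r_C)>3\rho .
\]
Two instances of Lemma~\ref{lem:es}, run on the cluster's own copy of $G[C]$, list the far vertices. They take no notice of $R_C$ or $F'$.

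\para{Algorithm description.}
Algorithm~\ref{alg:halve} removes far vertices from the cores. If a far vertex has a small ball, that ball leaves the core and becomes a cluster. If both its balls are large, we try another root.

\begin{algorithm}[ht]
\small
\caption{\textsc{Halve}}\label{alg:halve}
$F'\gets\emptyset$; create the cluster $V$\;
\ForEach{time $t=0,1,\dots$, once $(\Pa,F)$ and the far vertices are up to date}{
  \While{some cluster $C$ has a far vertex $v\in R_C$}{
    grow the out-ball and the in-ball of $v$ in $R_C$, alternating single steps\;
    \eIf{one of the searches returns a ball $B$ with $|B|\le\frac23|C|$}{
      abandon the other search at that moment\;
      $R_C\gets R_C\setminus B$; $F'\gets F'\cup\partial B$; create the cluster $B$\;\label{line:cut}
    }{
      draw a new root $r_C$ from $C$ and restart its two instances of Lemma~\ref{lem:es}\;\label{line:redraw}
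    }
  }
}
\end{algorithm}

Line~\ref{line:cut} splits a core into two unions of blocks, so the cores always partition $V$. A vertex lies in the core of the latest cluster that contains it, and the next cluster to contain it has at most $2/3$ of that cluster's size. Consequently,
\begin{equation}\label{eq:depth}
\text{every vertex belongs to at most $h$ clusters during the whole run.}
\end{equation}
This bounds the number of cuts. The next lemma bounds the number of new roots, and it is the only probabilistic step in the construction.

\begin{lemma}\label{lem:roots}
Conditioned on the run up to the creation of a cluster $C$, the expected number of roots ever drawn for $C$ is at most $3$.
\end{lemma}
\begin{proof}
Consider the times from the creation of $C$ onwards. The function $d_C$ at each of these times is determined before the first root is drawn. Call $v\in C$ \emph{heavy} at time $t$ if each of the sets
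\[
\{u\in C\mid d_C(v,u)\le\rho\}\qquad\text{and}\qquad\{u\in C\mid d_C(u,v)\le\rho\}
\]
then has more than $\frac23|C|$ elements. Since $d_C\le d_{R_C}$, these sets contain the out-ball and the in-ball of $v$ in $R_C$, respectively. So Line~\ref{line:redraw} is reached only if some vertex is both far and heavy.

If no vertex is ever heavy, one root suffices. Otherwise let $t^*$ be the \emph{last} time at which some vertex $z$ is heavy, and let $K$ be the intersection of the two sets of $z$ at time $t^*$. Then $|K|>\frac13|C|$, and $K$ does not depend on the roots of $C$. Going through $z$ shows that $d_C(x,y)\le2\rho$ for all $x,y\in K$ at time $t^*$, and hence at all earlier times.

Suppose that $r_C\in K$ and that $v$ is heavy at time $t$. Then $t\le t^*$, and both sets of $v$ meet $K$ because of their sizes. Thus $d_C(v,r_C)\le3\rho$ and $d_C(r_C,v)\le3\rho$, so $v$ is not far. A root in $K$ is therefore never replaced, and each draw lands in $K$ with probability more than $1/3$.
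\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:halve} takes expected total time $O(m\log^3 n)$.
\end{lemma}
\begin{proof}
Because the searches alternate, an iteration that cuts off $B$ spends time $O(\vol(B))$ on them. We charge this to the first root of $B$. An iteration that reaches Line~\ref{line:redraw} spends time $O(\vol(C))$, which we charge to the new root. A listed far vertex that has left the core is simply discarded when it is inspected. Together with Lemma~\ref{lem:es}, each root of a cluster $C$ thus costs $O(\rho\vol(C))$.

By~\eqref{eq:depth} we always have $\sum_C\vol(C)\le2mh$. Applying Lemma~\ref{lem:roots} to the clusters in order of creation bounds the expected total cost by $O(\rho mh)$. Finally, each of the $O(mh)$ edge deletions, markings and vertex moves in $G$ and $(\Pa,F)$ is passed to the at most $h$ clusters that it concerns. This adds $O(mh^2)$.
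\end{proof}

\begin{proposition}\label{prop:halve}
Algorithm~\ref{alg:halve} maintains a certificate $(\Pa',F')$ with $f/2$ marks.
\end{proposition}
\begin{proof}
When the while-loop ends, every vertex of $R_C$ reaches $r_C$ in $G$ and is reached from it. This gives (C1), whether or not $r_C$ lies in $R_C$.

For (C2), keep the cores in an order. When $B$ is cut off, place it directly after the rest of its old core if it is an out-ball, and directly before if it is an in-ball. The only edges that newly point backwards are those of $\partial B$, and they enter $F'$.

By~\eqref{eq:depth}, each vertex lies in at most $h$ of the balls that are cut off, so it is moved at most $h$ times. It also follows that each of the at most $f$ edges ever in $F$ has an endpoint in at most $2h$ of these balls. By Lemma~\ref{lem:ball}, at most $\eps\cdot2hf=f/2$ edges ever enter $F'$.
\end{proof}

\begin{theorem}\label{thm:scc}
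For every fixed sequence of updates, the SCCs of $G$ can be maintained without error in expected total time $O(m\log^4 n)$. The maintained partition starts as $\{V\}$ and changes only by reported moves. Each vertex is moved $O(\log n)$ times.
\end{theorem}
\begin{proof}
Start from the certificate with singleton blocks and $m$ marks. Stack $\lfloor\log_2m\rfloor+1$ copies of Algorithm~\ref{alg:halve} on it, with independent random choices, each reading the certificate of the copy below. At every time run the copies from bottom to top. No information flows downwards. Hence the input of a copy is fixed once we condition on the random choices below it, and Lemma~\ref{lem:time} applies to each copy. By Proposition~\ref{prop:halve} the top copy marks no edge, so its blocks are the SCCs.
\end{proof}

\section{Graphs with Streett Objectives}

A vertex of a graph is winning if and only if it can reach a good component. Indeed, the vertices that a play visits infinitely often form a component, and every component can be toured forever. So it suffices to find the maximal good components.

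\para{Algorithm description.}
Algorithm~\ref{alg:good} deletes edges from a copy $H$ of $G$. A vertex $v$ is \emph{bad} if, for some $j$, it lies in $L_j$ and its SCC in $H$ is disjoint from $U_j$. Since SCCs only shrink, a bad vertex stays bad.

\begin{algorithm}[ht]
\small
\caption{\textsc{MaximalGoodComponents}}\label{alg:good}
$H\gets G$; maintain the SCCs of $H$ by Theorem~\ref{thm:scc}\;
\While{some bad vertex has an outgoing edge in $H$}{
  delete all outgoing edges of all bad vertices from $H$, as one update\;
}
\Return the SCCs of $H$ that contain an edge of $H$\;
\end{algorithm}

\begin{lemma}\label{lem:goodtime}
Algorithm~\ref{alg:good} takes expected time $O(m\log^4 n+b\log n)$.
\end{lemma}
\begin{proof}
Each update is determined by the current graph $H$ and the pairs. The whole sequence of updates is thus determined by the input, and Theorem~\ref{thm:scc} applies.

It remains to find the bad vertices. For each block $X$ of the maintained partition and each $j$ such that $X$ meets $L_j\cup U_j$, keep a record. It holds the counter $|X\cap U_j|$ and a doubly linked list of the vertices of $X\cap L_j$ that have not yet been declared bad. Each of the $b$ occurrences of a vertex in a pair points to its record and to its list entry, if it has one. When a set $B$ is moved, transfer the occurrences of its vertices to new records for $B$. With a scratch array indexed by $j$, this takes constant time per occurrence.

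After the initial records for $\{V\}$ are built, and after each move, inspect the records just created or changed. If a counter is zero, declare the vertices on its list bad and remove them from all lists. Blocks only shrink, so whenever the partition is up to date, exactly the bad vertices have been declared. The next update consists of the outgoing edges of the newly declared ones. Each occurrence is transferred $O(\log n)$ times and removed from a list at most once, for a total time of $O((m+b)\log n)$.
\end{proof}

\begin{proposition}\label{prop:good}
Algorithm~\ref{alg:good} returns exactly the maximal good components of $G$.
\end{proposition}
\begin{proof}
Let $X$ be a good component. As long as $H[X]=G[X]$, the set $X$ lies in one SCC of $H$, so none of its vertices is bad and the next update leaves $H[X]$ intact. Hence $X$ is contained in a returned set. Conversely, every vertex of a returned set $S$ has an outgoing edge in the final graph $H$ and is therefore not bad. So $S$ is a good component. As the returned sets are disjoint, the claim follows.
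\end{proof}

One backward search in $G$ from the returned sets now gives the winning set.

\begin{theorem}\label{thm:graph}
The winning set of a Streett objective in a graph can be computed in expected time $O(m\log^4 n+b\log n)$.
\end{theorem}

\section{Algorithms for MDPs}

\subsection{Maximal End-Component Decomposition}

For every edge $(u,w)$ with $u\in V_R$, add the pair $(\{u\},\{w\})$ to the Streett objective. A component is good for these new pairs exactly if it is an end-component. The good components for the extended list are therefore the good end-components for the original list. The size $b$ grows by at most $2m$, so Lemma~\ref{lem:goodtime} and Proposition~\ref{prop:good} give the following.

\begin{theorem}\label{thm:mec}
The maximal good end-components of an MDP are disjoint and can be computed in expected time $O(m\log^4 n+b\log n)$. In particular, with $k=0$, the MECs can be computed in expected time $O(m\log^4 n)$.
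\end{theorem}

\subsection{Almost-Sure Reachability}

It is known that almost-sure reachability reduces to MEC decomposition~\cite{CDHL16}. Here is a direct reduction. Given $T\subseteq V$, form an MDP $P'$ from $P$ by adding a player-1 vertex $z$ with an edge to every vertex, including itself. Turn each vertex of $T$ into a player-1 vertex whose only successor is $z$. Let $M$ be the MEC of $P'$ that contains the end-component $\{z\}$.

\begin{lemma}
The winning set $A$ of $\mathit{Reach}(T)$ in $P$ is $M\setminus\{z\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ec}(2), from any vertex of $M\setminus\{z\}$ some strategy in $P'$ almost surely reaches $z$, and it must visit $T$ first. The two MDPs agree until $T$ is visited, so $M\setminus\{z\}\subseteq A$.

For the converse we show that $A\cup\{z\}$ is an end-component of $P'$. Fix $v\in A$ and a strategy that wins from $v$. Consider a finite path from $v$ that has positive probability and avoids $T$ before its last vertex. That last vertex lies in $A$, since the strategy must still reach $T$ almost surely from there. In particular, if $v$ is a random vertex outside $T$, then all its successors lie in $A$. Moreover, some such path ends in $T$, so $v$ reaches $z$ within $A\cup\{z\}$. Finally, $z$ has an edge to $v$.
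\end{proof}

Since $P'$ has $O(m)$ edges, Theorem~\ref{thm:mec} gives the next result.

\begin{theorem}\label{thm:reach}
The winning set of a reachability objective in an MDP can be computed in expected time $O(m\log^4 n)$.
\end{theorem}

\subsection{Decremental Maximal End-Component Decomposition}

We do not need this result for Streett objectives, but it comes at no extra cost. Run Algorithm~\ref{alg:good} with only the pairs of the random edges. Whenever a player-1 edge is deleted from $P$, delete it from $H$ if it is still there, and resume the while-loop. An end-component of the current MDP was an end-component at all earlier times, so none of its vertices has ever been bad. The proof of Proposition~\ref{prop:good} therefore applies each time the loop ends. If the deletions from $P$ are fixed in advance, then so are the updates of $H$, and the proof of Lemma~\ref{lem:goodtime} bounds the total time.

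\begin{theorem}
Under any fixed sequence of deletions of player-1 edges, the MECs can be maintained in expected total time $O(m\log^4 n)$. Whether two distinct vertices share a MEC is decided in constant time by comparing their blocks.
\end{theorem}

\subsection{MDPs with Streett Objectives}

\begin{theorem}\label{thm:mdp}
The winning set of a Streett objective in an MDP can be computed in expected time $O(m\log^4 n+b\log n)=\widetilde O(m+b)$.
\end{theorem}
\begin{proof}
Compute the union $T$ of all good end-components by Theorem~\ref{thm:mec}, and return the winning set of $\mathit{Reach}(T)$, computed by Theorem~\ref{thm:reach}.

Suppose that a strategy meets the Streett objective almost surely. By Lemma~\ref{lem:ec}(1), the vertices visited infinitely often almost surely form a good end-component, so $T$ is reached almost surely. Conversely, suppose that a strategy reaches $T$ almost surely. On arrival in $T$, switch to the strategy of Lemma~\ref{lem:ec}(2) for a good end-component containing the current vertex. The resulting play meets the Streett objective almost surely.
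\end{proof}

\end{document}
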